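# On the Ambrosetti–Malchiodi–Ni conjecture on higher-dimensional smooth bounded domains: obstructions to concentration layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Neumann problem
$$\varepsilon^2\Delta u-u+u^p=0,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .$$
Ambrosetti, Malchiodi and Ni conjectured that a non-degenerate stationary $k$-dimensional manifold meeting $\partial\Omega$ orthogonally carries a concentration layer along some sequence $\varepsilon\to0$. We show that the conjecture, in the form in which it is known for curves, fails for every $k\ge2$ and in every codimension. The equatorial ball of an ellipsoid of revolution is a counterexample.

(1). For all small $\varepsilon$, every solution stays at distance at least $c\,\varepsilon^{5/6}$ from the layer profile. The usual expansion with remainder $O(\varepsilon)$ is therefore impossible.

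(2). If $k\ge3$, no sequence of rotationally symmetric solutions converges to the profile at any rate. Hence no sequence of isolated, or non-degenerate, solutions does.

(3). If $k=2$, symmetric layers exist, and their error is exactly of order $\varepsilon^{1/2}$.

Non-symmetric solutions that converge slowly are not excluded.

## 1. Introduction

This paper concerns solutions with higher-dimensional concentration for
$$\varepsilon^2\Delta u-Vu+u^p=0,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Here $\Omega\subset\mathbb R^d$ is smooth and bounded, $V$ is smooth and positive, and $\varepsilon$ is small. We write $d=k+n$, where $k$ is the dimension of the concentration set and $n\ge1$. We always assume $p>1$, and $p<\frac{n+2}{n-2}$ if $n\ge3$. The expected cross-section of a layer is the positive radial solution $w\in H^1(\mathbb R^n)$ of
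$$\Delta w-w+w^p=0 .$$

• Concentration on *closed* manifolds is known in all dimensions. For $V\equiv1$, layers on $\partial\Omega$ and on its non-degenerate minimal submanifolds were built in [12, 10]. For the equation in $\mathbb R^d$, the conjecture of [1] was proved for planar curves in [4] and in general in [11].

• For manifolds that reach the boundary, the following was proposed in [2, p. 327]; see also Conjecture 3 in [17].

**Conjecture.** *Suppose that a $k$-dimensional manifold $\mathcal K$ meets $\partial\Omega$ orthogonally and is a non-degenerate critical point of $\int_{\mathcal K}V^{\frac{p+1}{p-1}-\frac n2}$. Then, along some sequence $\varepsilon\to0$, problem (1.1) has solutions concentrating near $\mathcal K$.*

For $d=2$, $k=1$ this was proved in [15] when $V\equiv1$ and in [16] in general. The solutions differ from a shifted profile by $O(\varepsilon)$. S. Wei and J. Yang [17] then constructed clusters of such layers. For $V\equiv1$, Guo and Yang [7] state the result for surfaces in $\mathbb R^3$ and remark that their argument extends to hypersurfaces of any dimension. The authors of [11] also expect their method to cover manifolds with boundary in all dimensions.

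• We show that these expectations are not correct. From now on $V\equiv1$, $k\ge2$, and points are written $(y,x)\in\mathbb R^k\times\mathbb R^n$. Our hypotheses are the following.

**(A1).** *$\Omega$ is invariant under $O(k)$ acting on $y$. For some $\rho_0>0$,*
$$\Omega\cap\{|x|\le\rho_0\}=\{|x|\le\rho_0,\ |y|<h(x)\},$$
*where $h$ is smooth and positive, $h(0)=1$ and $\nabla h(0)=0$.*

**(A2).** *$\Delta h(0)\neq0$.*

The ball $\mathcal K=\{|y|\le1,\ x=0\}$ is minimal and orthogonal to $\partial\Omega$. It is non-degenerate in the ellipsoid $\{|y|^2+\kappa|x|^2<1\}$ whenever $\kappa>0$ is not an integer. It is strictly stable in a neck with $\nabla^2h(0)>0$. See Section 2.1.

We measure the distance of $u$ from a layer near $\mathcal K$ by
$$\mathsf d_\varepsilon(u)=\inf_{f:\mathbb R^k\to\mathbb R^n}\Big\{\|f\|_{W^{1,\infty}}+\Big\|u-w\Big(\frac{x-f(y)}{\varepsilon}\Big)\Big\|_{L^\infty(\Omega)}\Big\}.$$
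The layer may thus sit on any Lipschitz graph close to $\mathcal K$. The first result makes no symmetry assumption on the solution.

**Theorem 1.1.** *Assume (A1)–(A2) and $k\ge2$. There are $c,\varepsilon_0>0$ such that every solution of (1.1) with $\varepsilon<\varepsilon_0$ satisfies*
$$\mathsf d_\varepsilon(u)\ge c\,\varepsilon^{5/6}.$$

We call $u$ *symmetric* if it depends only on $|y|$ and $x$. A solution that is isolated in $C(\overline\Omega)$ is symmetric, because its orbit under $SO(k)$ is a connected set of solutions. In particular, every non-degenerate solution is symmetric.

**Theorem 1.2.** *Assume (A1)–(A2) and $k\ge3$. There are $c,\varepsilon_0>0$ such that every symmetric solution of (1.1) with $\varepsilon<\varepsilon_0$ satisfies*
$$\mathsf d_\varepsilon(u)\ge c .$$
*In particular this holds for every isolated solution and every non-degenerate solution.*

One might hope that the profile fails only near the centre of $\mathcal K$. In the upper part of the conjectured range of exponents, this is impossible too.

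**Theorem 1.3.** *Assume (A1)–(A2), $k\ge4$, $n\ge2$ and $p\ge\frac{n+3}{n-1}$. Let $C,\alpha>0$ and $0<\rho<1$. There is no sequence of symmetric solutions $u_\varepsilon$, $\varepsilon\to0$, such that for some $f_\varepsilon\to0$ in $W^{1,\infty}$*
$$u_\varepsilon\le Ce^{-\alpha|x-f_\varepsilon(y)|/\varepsilon}\ \text{ in }\Omega,\qquad \sup_{\Omega\cap\{|y|\ge\rho\}}\Big|u_\varepsilon-w\Big(\frac{x-f_\varepsilon(y)}{\varepsilon}\Big)\Big|\to0 .$$

The restriction $k\ge3$ in Theorem 1.2 is sharp. Let $-\omega^2$, with $\omega>0$, be the negative eigenvalue of
$$L=-\Delta_x+1-pw^{p-1}.$$

**Theorem 1.4.** *Assume (A1)–(A2), $k=2$, and that $\Omega$ is invariant under $x\mapsto-x$. Given $\tilde c>0$, for all small $\varepsilon$ with*
$$|\sin(\omega/\varepsilon-\pi/4)|\ge\tilde c \tag{1.2}$$
*there is a symmetric solution with $\mathsf d_\varepsilon(u)\le C\varepsilon^{1/2}$. Conversely, for small $\varepsilon$ every symmetric solution has $\mathsf d_\varepsilon(u)\ge c\,\varepsilon^{1/2}$.*

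**Remark 1.5.** Theorems 1.1–1.3 hold for *all* small $\varepsilon$, so no gap condition avoids them. A contraction argument around a symmetric approximation, in invariant norms, has a symmetric fixed point. By Theorem 1.2, no such argument can produce a layer when $k\ge3$.

We do not decide the conjecture in its loosest reading. There might be non-symmetric, hence degenerate, layers with error at least $c\,\varepsilon^{5/6}$. There might also be solutions concentrating near $\mathcal K$ with a different profile. Theorem 1.1 does not contradict the statement in [7], which gives no rate, but it shows that the remainder there cannot be $O(\varepsilon)$ in general.

**Remark 1.6.** The obstruction is an oscillation along the layer, of the type found by Dancer [3], which is excited by the curvature of $\partial\Omega$. For $k=1$ it appears as a boundary correction in [15] and in [17, Section 4.3]. The decay rate $|y|^{-(k-1)/2}$ of radial oscillations appears in [9] for entire solutions and in [13] for nonlinear Helmholtz equations. Our monotone quantity is a Hamiltonian of the kind studied in [6].

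Set $R=1/\varepsilon$, $\Omega_\varepsilon=\Omega/\varepsilon$ and $v(y,x)=u(\varepsilon y,\varepsilon x)$. The problem becomes
$$\Delta v-v+v^p=0\ \text{ in }\Omega_\varepsilon,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega_\varepsilon. \tag{1.3}$$
We write $r=|y|$. The rest of the paper is arranged as follows.

1. Section 2 collects preliminaries, and Section 3 outlines the proofs.
2. Section 4 derives reduced equations for an arbitrary solution and proves Theorem 1.1. An oscillatory integral is estimated in Appendix A.
3. Section 5 proves Theorems 1.2 and 1.3, and Section 6 proves Theorem 1.4.

## 2. Preliminaries

### 2.1. Stationary and non-degenerate balls

The part of a small graph $x=f(y)$ inside $\Omega$ has volume
$$|\mathcal K|+\frac12\int_{\mathcal K}|\nabla f|^2+\frac12\int_{\partial\mathcal K}\nabla^2h(0)[f,f]+O(\|f\|_{C^1}^3).$$
So $\mathcal K$ is stationary. Its Jacobi fields are the harmonic $f$ with $f_r+\nabla^2h(0)f=0$ on $\partial\mathcal K$. Thus $\mathcal K$ is non-degenerate exactly when $-\nabla^2h(0)$ has no eigenvalue in $\{0,1,2,\dots\}$. For the ellipsoid, $-\nabla^2h(0)=\kappa I$.

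In the stretched variables, the Neumann condition reads
$$v_r=\nabla h(\varepsilon x)\cdot\nabla_xv\qquad\text{on }\{r=Rh(\varepsilon x),\ |x|\le\rho_0R\}. \tag{2.1}$$
On all of $\partial\Omega_\varepsilon$, the $x$-component of $\nu$ is $O(\varepsilon|x|)$.

### 2.2. The profile

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^n)$. Let
$$E(U)=\int_{\mathbb R^n}\frac{|\nabla U|^2+U^2}{2}-\frac{U_+^{p+1}}{p+1},\qquad E_0=E(w)>0 .$$
We use the following classical facts [5, 8, 14].

- The non-negative critical points of $E$ in $H^1$ are $0$ and the translates of $w$. The function $w$ is radially decreasing, $w(0)>1$, and $w\asymp(1+|x|)^{-(n-1)/2}e^{-|x|}$.
- $LZ=-\omega^2Z$ for a positive radial $Z$ with $\|Z\|=1$, and $\ker L=\operatorname{span}\{\partial_iw\}$. Moreover $|\nabla^jw|+|\nabla^jZ|\le C_jw$.
- There is $\gamma>0$ with $\langle L\chi,\chi\rangle\ge\gamma^2\|\chi\|^2$ whenever $\chi\perp Z,\partial_1w,\dots,\partial_nw$.

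Assumption (A2) enters only through the constant
$$\mathbf c_0=\langle \nabla^2h(0)x\cdot\nabla w,\,Z\rangle=\frac{\Delta h(0)}{n}\int|x|\,w'(|x|)\,Z\,dx\ne0 .$$
For $b\in\mathbb R^n$ and $\tau\in\mathbb R$, put $\Gamma_{b,\tau}=(b+\tau\nabla^2h(0)x)\cdot\nabla w$. By parity,
$$\langle\Gamma_{b,\tau},Z\rangle=\tau\mathbf c_0,\qquad \langle\Gamma_{b,\tau},\partial_iw\rangle=b_i\|\partial_iw\|^2. \tag{2.2}$$

**Lemma 2.1.** *Let $\theta=\min\{1,p-1\}$. For $\|\phi\|_{H^1}\le1$,*
$$\big|E(w+\phi)-E_0-\tfrac12\langle L\phi,\phi\rangle\big|\le C\|\phi\|_{H^1}^{2+\theta},\qquad \|E'(w+\phi)-L\phi\|_{H^{-1}}\le C\|\phi\|_{H^1}^{1+\theta}.$$
*If $U\in H^2$ is sufficiently close in $H^1$ to a translate of $w$, then for some $\xi\in\mathbb R^n$*
$$\|U-w(\cdot-\xi)\|_{H^1}\le C\|E'(U)\|,\qquad |E(U)-E_0|\le C_1\|E'(U)\|^2 .$$

*Proof.* Since $p$ is subcritical in $\mathbb R^n$, $E''$ is locally $\theta$-Hölder on $H^1$. This gives the first two estimates. For the others, choose $\xi$ by the implicit function theorem so that $\phi=U(\cdot+\xi)-w$ is small and orthogonal to $\ker L$. Then $\|\phi\|_{H^1}\le C\|L\phi\|_{H^{-1}}$, and the first two estimates finish the proof. ∎

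**Lemma 2.2.** *Let $\Psi$ be continuous on $\{t\le0\}\times\mathbb R^n$, with $\Psi_{tt}=L\Psi$ for $t<0$ and $|\Psi|\le Ce^{-c|x|}$. Then*
$$\Psi=A\cos(\omega t+t_0)\,Z+B\cdot\nabla w+\Psi^\perp,$$
*where $A,t_0,B$ are constants, $\Psi^\perp(t)\perp Z,\partial_iw$, and $\|\Psi^\perp\|+\|\Psi_t^\perp\|\to0$ as $t\to-\infty$. Moreover $\Psi^\perp\equiv0$ if $\Psi^\perp(0)=0$, or if the hypotheses hold for all $t\in\mathbb R$.*

*Proof.* Projection onto $Z$ and $\partial_iw$ gives the first two terms, since a bounded affine function is constant. The bounded function $g=\|\Psi^\perp\|^2$ satisfies $g''\ge2\gamma^2g$. Hence $g(t)\le g(s)e^{\sqrt2\gamma(t-s)}$ for $t\le s$. Interior estimates then control $\Psi_t^\perp$. ∎

We write $N(\phi)=(w+\phi)_+^p-w^p-pw^{p-1}\phi$. Distinguishing the cases $|\phi|\le w/2$ and $|\phi|>w/2$, one finds for $|\phi|\le1$
$$|N|+|\phi\,\partial_\phi N|\le C(1+w^{p-2})\phi^2,\qquad \Big|N-\tfrac{p(p-1)}2w^{p-2}\phi^2\Big|\le C(1+w^{p-3})|\phi|^3. \tag{2.3}$$

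### 2.3. Decay estimates

If $v$ is a positive solution of (1.3), Harnack's inequality and Schauder estimates up to the boundary give
$$|\nabla^jv|\le C_jv. \tag{2.4}$$
The constants depend on an upper bound for $v$, but not on $\varepsilon$.

**Lemma 2.3.** *Given $\beta<1$, there are $\ell,\eta,C>0$ such that the following holds for small $\varepsilon$. Let $z\in\overline\Omega_\varepsilon$, and let $\Theta>0$ satisfy $\operatorname{Lip}(\log\Theta)\le\beta$. Suppose*
$$\Delta\phi-\phi+\mathcal V\phi=g\ \text{ in }B_\ell(z)\cap\Omega_\varepsilon,\qquad |\mathcal V|\le\eta,$$
*with either $\partial_\nu\phi=b$ or $\phi=b$ on $B_\ell(z)\cap\partial\Omega_\varepsilon$. Then, with suprema over these sets,*
$$\frac{|\phi(z)|}{\Theta(z)}\le\frac12\sup\frac{|\phi|}{\Theta}+C\sup\frac{|g|}{\Theta}+C\sup\frac{|b|}{\Theta}.$$

*Proof.* Otherwise there are counterexamples with $\ell,C\to\infty$ and $\eta,\varepsilon\to0$. Translate $z$ to $0$ and normalize $\phi(0)=\Theta(0)=1$. Then $|\phi|\le2e^{\beta|\cdot|}$, and $g,b\to0$ locally uniformly. Elliptic estimates, with a boundary barrier in the Dirichlet case, give a limit with $\phi(0)=1$. It solves $\Delta\phi=\phi$ in $\mathbb R^d$, or in a half-space with homogeneous boundary condition; in the latter case we reflect it. Its spherical means about $0$ grow like $s^{-(d-1)/2}e^s$, contradicting $\beta<1$. ∎

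**Lemma 2.4.** *Let $\delta\ge\varepsilon$ be small, and let $u$ be a solution with $\mathsf d_\varepsilon(u)<\delta$. There is a smooth $\xi_0:\mathbb R^k\to\mathbb R^n$, radial if $u$ is symmetric, such that $\phi_0=v-w(x-\xi_0(y))$ satisfies, for all $j\ge0$,*
$$\varepsilon|\xi_0|+|\nabla^{j+1}\xi_0|\le C_j\delta,\qquad |\nabla^j\phi_0|\le C_j\delta\,e^{-\frac34|x-\xi_0(y)|}.$$

*Proof.* Take $f$ from the definition of $\mathsf d_\varepsilon$. If $u$ is symmetric, replace it by $f(|y|,0,\dots,0)$. Let $\xi_0$ be a radial mollification of $Rf(\varepsilon y)$ at scale one, and put $W=w(x-\xi_0)$. Then $|\phi_0|\le C\delta$ and
$$\Delta\phi_0-\phi_0+\mathcal V\phi_0=-\Delta_yW,\qquad \partial_\nu\phi_0=-\partial_\nu W,$$
where $\mathcal V=p\int_0^1(sv+(1-s)W)^{p-1}ds$. Both right-hand sides, and their derivatives, are $O(\delta(1+|x-\xi_0|)W)$. The coefficient $\mathcal V$ is small where $|x-\xi_0|$ is large. Lemma 2.3 with $\Theta=e^{-\frac34|x-\xi_0|}$ gives the case $j=0$. By (2.4) all derivatives of $\mathcal V$ are bounded, so Schauder estimates give the rest. ∎

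We fix a smooth radial cut-off $\zeta:\mathbb R^n\to[0,1]$, equal to $1$ on $B_1$ and supported in $B_2$.

## 3. Outline of the proofs

This section is heuristic. If $v\approx w(x)+a(y)Z(x)$, then (1.3) and (2.1) give, to first order,
$$\Delta a+\omega^2a=0\ \text{ in }\{r<R\},\qquad a_r=\varepsilon\mathbf c_0\ \text{ on }\{r=R\}.$$
The boundary emits a radial wave of amplitude at least $c\varepsilon$. The wave focuses at the centre, where its amplitude is at least
$$c\,\varepsilon R^{(k-1)/2}=c\,\varepsilon^{(3-k)/2}.$$
This is $\varepsilon$ for curves, $\varepsilon^{1/2}$ for surfaces, and not small for $k\ge3$.

The difficulty is that nonlinear terms act over a distance $1/\varepsilon$. Without symmetry, the product of two oblique waves could cancel the radial one. This interaction is resonant only where the oblique rays meet the radial direction at $60^\circ$. Each ray crosses that set transversally, and the resulting gain gives Theorem 1.1.

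For symmetric solutions we compare the Hamiltonian of a cross-section with that of $w$. The difference is monotone in $r$, up to negligible errors, even when $v$ is far from $w$. It is at least $c\varepsilon^2$ near the boundary and grows at least like $r^{1-k}$ towards the centre while it remains small. This gives Theorems 1.2 and 1.3.

## 4. Derivation of the reduced equations: proof of Theorem 1.1

Fix $c_*\in(0,1)$, put $\delta=c_*\varepsilon^{5/6}$, and suppose $\mathsf d_\varepsilon(u)<\delta$. The constants $C$ below do not depend on $c_*$, and $\varepsilon$ is small in terms of $c_*$. Let
$$R_1=R-\varepsilon^{1/2},\qquad t=R_1-|y| .$$

**Proposition 4.1.** *There are smooth functions $a$ and $\xi$ on $\{|y|\le R_1\}$ such that*
$$|a|+|\nabla a|+|\nabla\xi|+|\nabla^2\xi|\le C\delta,\qquad |\nabla\Delta\xi|\le C\delta^2, \tag{4.1}$$
$$\Delta a+\omega^2a=\mathbf c_1a^2+\mathbf c_2|\nabla\xi|^2+O(\delta^3+\delta^2e^{-ct}), \tag{4.2}$$
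$$a_r=\varepsilon\mathbf c_0+o(\varepsilon)\quad\text{on }|y|=R_1 . \tag{4.3}$$
*Here $\mathbf c_1=-\frac{p(p-1)}2\int w^{p-2}Z^3$ and $\mathbf c_2=-\frac1n\int Z\Delta w$.*

*Proof.* **Step 1: decomposition.** Take $\xi_0,\phi_0$ from Lemma 2.4. If $|x-\xi_0(y)|\le2\varepsilon^{-1/5}$, then
$$|Rh(\varepsilon x)-R|\le C\varepsilon|x|^2\le C(\varepsilon^{3/5}+\delta^2R)=o(\varepsilon^{1/2}). \tag{4.4}$$
Hence
$$\tilde v=w(x-\xi_0)+\zeta\big(\varepsilon^{1/5}(x-\xi_0)\big)\phi_0$$
is defined on $\{|y|\le R_1\}\times\mathbb R^n$. It solves the equation in (1.3) up to an error which, together with its $y$-gradient, is $O(\varepsilon^{10})$ in $L^2(\mathbb R^n)$.

The implicit function theorem gives $\xi=\xi_0+O(\delta)$ such that
$$\tilde v(y,x+\xi(y))=w(x)+\phi(y,x),\qquad \phi(y,\cdot)\perp\partial_iw .$$
Moreover $|\nabla^{j+1}\xi|\le C_j\delta$ and $|\nabla^j\phi|\le C_j\delta e^{-\frac34|x|}$. Write $\phi=a(y)Z+\chi$ with $\chi\perp Z$. With subscripts $l$ denoting $\partial_{y_l}$, the equation becomes
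$$\Delta_y\phi-L\phi-\Delta\xi\cdot\nabla w+\mathcal Q=O(\varepsilon^{10}), \tag{4.5}$$
$$\mathcal Q=N(\phi)+\sum_l\nabla_x^2(w+\phi)[\xi_l,\xi_l]-2\sum_l\xi_l\cdot\nabla_x\phi_l-\Delta\xi\cdot\nabla_x\phi .$$
By (2.3) and the decay of $\phi$,
$$\|\mathcal Q\|+\|\nabla_y\mathcal Q\|\le C\delta^2,\qquad \Big\|N-\tfrac{p(p-1)}2w^{p-2}\phi^2\Big\|\le C\delta^3 .$$

**Step 2: projections.** Projecting (4.5) onto $\partial_iw$ gives $|\Delta\xi|+|\nabla\Delta\xi|\le C\delta^2$. This completes (4.1).

Projecting onto the complement of $Z$ and the $\partial_iw$ gives $\|\Delta_y\chi-L\chi\|\le C\delta^2$. Hence
$$\Delta_y\|\chi\|^2\ge\gamma^2\|\chi\|^2-C\delta^4 .$$
The maximum principle in the ball $B_t(y)$ yields
$$\|\chi\|\le C(\delta^2+\delta e^{-ct}).$$
The same bound then holds for $\langle\chi,\partial_iZ\rangle$ and its Laplacian, and so for its gradient.

We now project onto $Z$. Since $w^{p-2}Z$ is bounded,
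$$\langle N,Z\rangle=-\mathbf c_1a^2+O(\delta\|\chi\|+\delta^3).$$
The second term of $\mathcal Q$ contributes $-\mathbf c_2|\nabla\xi|^2+O(\delta^3)$. Since $\langle Z,\partial_iZ\rangle=0$, the third contributes $2\sum_l\xi_l\cdot\partial_{y_l}\langle\chi,\nabla Z\rangle$. The last contributes $O(\delta^3)$. This proves (4.2).

**Step 3: the boundary condition.** Let $|y|=R_1$ and $|x-\xi_0|\le\varepsilon^{-1/5}$. By (4.4), moving $y$ radially by at most $2\varepsilon^{1/2}$ brings $(y,x)$ to $\partial\Omega_\varepsilon$. Also $|\nabla v_r|\le C\delta e^{-\frac34|x-\xi_0|}$. So (2.1) gives
$$v_r=\nabla h(\varepsilon x)\cdot\nabla_xv+O\big(\delta\varepsilon^{1/2}e^{-\frac34|x-\xi_0|}\big).$$
Multiply by $Z(x-\xi)$ and integrate in $x$; the tails are negligible. The left side gives $a_r+O(\delta^2)$. On the right, we expand $\nabla h$ about $\varepsilon\xi=O(\delta)$ and use (2.2). This gives $\varepsilon\mathbf c_0+O(\delta^2+\delta\varepsilon^{1/2})$, and (4.3) follows. ∎

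A bar denotes the mean over the sphere $|y|=r$. The next lemma is proved in Appendix A.

**Lemma 4.2.** *Let $s\ge\frac12$. Suppose that $|a|+|\nabla a|\le C\delta$ and $|\Delta a+\omega^2a|\le C\delta^2$ on $\{s\le|y|\le2s\}$. Then for every interval $I\subset[s,2s]$,*
$$\Big|\int_Ir^{k-1}\,\overline{a^2}(r)\,e^{i\omega r}dr\Big|\le C\delta^2s^{k-1}\big(s^{1/2}+\delta s^{3/2}\big).$$

**Proof of Theorem 1.1.** Let $F=\Delta a+\omega^2a$ and $P=r^{(k-1)/2}\bar a$. Then
$$P''+\omega^2P=r^{(k-1)/2}\big(\bar F+O(\delta r^{-2})\big).$$
Multiply by $R_1^{-(k-1)/2}\cos\omega(R_1-r)$ and integrate over $[1,R_1]$. Since $k\ge2$, the terms at $r=1$ and the error $O(\delta r^{-2})$ contribute $O(\delta\varepsilon^{1/2})=o(\varepsilon)$. By (4.3),
$$\varepsilon\mathbf c_0+o(\varepsilon)=\int_1^{R_1}\Big(\frac r{R_1}\Big)^{\frac{k-1}2}\bar F(r)\cos\omega(R_1-r)\,dr. \tag{4.6}$$
We insert (4.2). Its remainder contributes $O(\delta^3R+\delta^2)=o(\varepsilon)$.

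For the term $|\nabla\xi|^2$, apply the interior gradient estimate to $\nabla\xi$ on a ball of radius $\min\{t,\delta^{-1/2}\}$. By (4.1),
$$|\nabla^2\xi|\le C\delta^{3/2}+\frac{C\delta}{1+t}.$$
After one integration by parts in $r$, this term contributes $O(\delta^{5/2}R+\delta^2\log R)$. This is $o(\varepsilon)$, because $\delta^{5/2}R\le\varepsilon^{13/12}$.

For the term $a^2$, split $[1,R_1]$ into dyadic intervals. Lemma 4.2 and the second mean value theorem bound its contribution by
$$C\big(\delta^2R^{1/2}+\delta^3R^{3/2}\big)=o(\varepsilon)+Cc_*^3\,\varepsilon .$$
Thus (4.6) gives $|\mathbf c_0|\le Cc_*^3+o(1)$. This is false if first $c_*$ and then $\varepsilon$ are chosen small. ∎

## 5. Symmetric layers: proofs of Theorems 1.2 and 1.3

### 5.1. The Hamiltonian defect

Consider a sequence $\varepsilon\to0$, symmetric positive solutions $v(r,x)$ of (1.3), and functions $\xi_0(r)$ with $\varepsilon\|\xi_0\|_\infty+\operatorname{Lip}\xi_0\to0$. Assume that, for some $\alpha,\rho\in(0,1)$,
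$$v\le Ce^{-\alpha|x-\xi_0(r)|}\ \text{ in }\Omega_\varepsilon,\qquad \sup_{\Omega_\varepsilon\cap\{r\ge\rho R\}}|v-w(x-\xi_0(r))|\to0. \tag{5.1}$$
We pass to subsequences freely. Constants may depend on the subsequence but not on $\varepsilon$.

The map $r\mapsto Rh(\varepsilon\xi_0(r))$ has Lipschitz constant $o(1)$. Let $R_*=R(1+o(1))$ be its fixed point; this is where the layer meets the boundary. Put
$$\xi_*=\xi_0(R_*),\qquad \vartheta=\nabla h(\varepsilon\xi_*),\qquad \mu=|\vartheta|+\varepsilon^{1/2}\to0 .$$
For $1\le r\le R_*-1$ define
$$\varrho(r)=c_1(\mu^{-1}+R_*-r),\qquad U(r,x)=\zeta\Big(\frac{x-\xi_*}{\varrho(r)}\Big)v(r,x).$$
If $c_1>0$ is small, then for $|x-\xi_*|\le2\varrho$ we have $\varepsilon|x|<\rho_0/2$ and
$$Rh(\varepsilon x)\ge R_*-2|\vartheta|\varrho-C\varepsilon\varrho^2\ge r+\tfrac12(R_*-r).$$
So $U(r,\cdot)$ is a smooth function on $\mathbb R^n$, and its support stays at a fixed positive distance from $\partial\Omega_\varepsilon$. By (2.4),
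$$|\nabla^jU|\le C_je^{-\alpha|x-\xi_0(r)|}. \tag{5.2}$$
Since $|\xi_0(r)-\xi_*|\le\varrho/2$, we also have
$$U_{rr}+\frac{k-1}rU_r=E'(U)+\mathcal E,\qquad \|\mathcal E(r)\|\le Ce^{-c(\mu^{-1}+R_*-r)}. \tag{5.3}$$
Define the *defect*
$$D(r)=\tfrac12\|U_r\|^2+E_0-E(U).$$
By (5.3),
$$D'=-\frac{k-1}{r}\|U_r\|^2+\langle U_r,\mathcal E\rangle. \tag{5.4}$$

**Proposition 5.1.** *Let $k\ge2$ and assume (5.1). Along a subsequence there are $c,r_0>0$ such that*
$$D(r)\ge c\min\{1,\ \varepsilon^{3-k}r^{1-k}\}\qquad\text{for }r_0\le r\le\rho R .$$

We first deduce the two theorems, and then prove the proposition in Section 5.2.

**Proof of Theorem 1.2.** Otherwise there are symmetric solutions with $\varepsilon\to0$ and $\mathsf d_\varepsilon(u)\to0$. By Lemma 2.4, (5.1) holds and $v(r,x+\xi_0(0))\to w(x)$ locally smoothly, with uniform exponential decay. Hence $D(r_0)\to0$. For $k\ge3$ this contradicts Proposition 5.1. ∎

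**Proof of Theorem 1.3.** Suppose such a sequence exists. We may take $f_\varepsilon$ radial and $\alpha<1$, so that (5.1) holds.

**Step 1: the layer has a hole.** Let $v_\infty$ be a limit of $v(r,x+\xi_0(0))$, and let $D_\infty$ be its defect. Since $k\ge4$, Proposition 5.1 gives $D_\infty\ge c$ on $[r_0,\infty)$. By (5.4),
$$\int_{r_0}^\infty\|\partial_rv_\infty\|^2\,\frac{dr}r<\infty .$$
So $\int_{s_i-1}^{s_i}\|\partial_rv_\infty\|^2dr\to0$ for some $s_i\to\infty$. By (5.2), a subsequence of $v_\infty(s_i,\cdot)$ converges to a non-negative critical point of $E$ with energy at most $E_0-c$. This critical point must be $0$. A diagonal argument gives radii $r'_\varepsilon\to\infty$ with $r'_\varepsilon<\rho R$ and $\max_xU(r'_\varepsilon,x)\to0$.

Let $r''_\varepsilon$ be the first radius beyond $r'_\varepsilon$ at which $\max_xU=\frac12$. It is less than $\rho R$, because $w(0)>1$. The functions $v(r''_\varepsilon+t,\,x+\xi_0(r''_\varepsilon))$ converge to a positive solution $W$ of
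$$W_{tt}=E'(W)\ \text{ on }\mathbb R\times\mathbb R^n,\qquad |\nabla W|\le CW\le Ce^{-\alpha|x|}.$$
Positivity of $W$ forces $r''_\varepsilon-r'_\varepsilon\to\infty$. Hence $W\le\frac12$ for $t\le0$.

**Step 2: a Pohozaev argument.** Put $\mathcal M=\|W\|^2$, $\mathcal A=\|\nabla_xW\|^2$ and $\mathcal B=\|W_t\|^2$. For $t\le0$ we have $\mathcal M''\ge2(1-2^{1-p})\mathcal M$. Since $\mathcal M$ is bounded, it tends to $0$ as $t\to-\infty$. The conserved quantity $E(W)-\frac12\mathcal B$ therefore vanishes. Using this identity, we obtain
$$\frac d{dt}\langle W,W_t\rangle=\frac{p+3}2\mathcal B-\frac{p-1}2(\mathcal A+\mathcal M),\qquad \frac d{dt}\langle x\cdot\nabla_xW,W_t\rangle=\mathcal A-n\mathcal B .$$
So $G=\langle W+\frac{p-1}2x\cdot\nabla_xW,\,W_t\rangle$ satisfies
$$G'=-\frac{p-1}2\mathcal M-\frac{(n-1)p-(n+3)}2\mathcal B\le-\frac{p-1}2\mathcal M<0 .$$
Since $G$ is bounded, $\mathcal M$ is integrable on $\mathbb R$. Also $|G|\le C\mathcal M^{1/2}$, so $G(-\infty)=G(+\infty)=0$. This contradicts $G'<0$. ∎

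### 5.2. Proof of Proposition 5.1

**Step 1: a blow-up of $v_r$.** Fix $\rho'\in(\rho,1)$, and set
$$\Theta=e^{-\frac\alpha2|x-\xi_0(r)|},\qquad M=\max_{\overline\Omega_\varepsilon\cap\{r\ge\rho'R\}}\varepsilon(r-\rho'R)\,\frac{|v_r|}{\Theta}.$$
Centre the coordinates at $(R_*,\xi_*)$. By (2.1) and (5.1), the boundary values of $v_r/(\varepsilon+|\vartheta|)$ converge locally smoothly to some $\Gamma_{b,\tau}$ with $|b|+\tau=1$. This function is non-zero by (2.2). Hence $M\ge c(\varepsilon+|\vartheta|)$.

Let the maximum be attained at $(\bar r,\bar x)$, and let $m$ be the value of $|v_r|/\Theta$ there. Then $m\ge c(\varepsilon+|\vartheta|)$. By (5.1), (2.4) and interpolation, $m\to0$. Consequently
$$\bar r-\rho'R=\frac{M}{\varepsilon m}\ge\frac cm\to\infty .$$
It follows that $|v_r|\le(1+o(1))\,m\,\Theta$ wherever $|r-\bar r|$ is bounded.

The function $v_r$ solves
$$\Delta v_r-v_r+\big(pv^{p-1}-(k-1)r^{-2}\big)v_r=0 .$$
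On $\partial\Omega_\varepsilon$ we have $|r-R_*|\le C|x-\xi_*|$, and hence $|x-\xi_*|\le2|x-\xi_0(r)|$. Therefore, on $\partial\Omega_\varepsilon$,
$$|v_r|\le C\big(|\vartheta|+\varepsilon|x-\xi_*|\big)v\le Cm\,(1+|x-\xi_0|)\,\Theta^2 .$$
The first inequality follows from (2.1) when $|x|\le\rho_0R$, and from (2.4) otherwise. If $|\bar x-\xi_0(\bar r)|\to\infty$, the Dirichlet case of Lemma 2.3 would give $m\le(\frac12+o(1))m$. So $\bar x-\xi_0(\bar r)$ is bounded, and $\bar r\le R_*+o(1)$.

After translation, $v_r/m$ converges to a non-zero solution of $\Psi_{tt}=L\Psi$ with $|\Psi|\le Ce^{-\alpha|x|/2}$. There are two cases.

- If $R_*-\bar r\to\infty$, we centre at $(\bar r,\xi_0(\bar r))$. Then $\Psi$ is defined for all $t$.
- Otherwise we centre at $(R_*,\xi_*)$. Then $\Psi$ is defined for $t\le0$, and $\Psi(0)=\Gamma_{b,\tau}$, where now $b=\lim\vartheta/m$ and $\tau=\lim\varepsilon/m$.

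In both cases the coefficients of Lemma 2.2 satisfy $(A,B)\ne0$. In the first case this holds because $\Psi^\perp=0$. In the second, $(A,B)=0$ would give $b=0$ and $\tau=0$ by (2.2), and hence $\Psi\equiv0$.

**Step 2: a positive defect.** Choose $t_1\le-1$ with $\cos(\omega t_1+t_0)=1$ and $|t_1|$ large. By Lemma 2.2,
$$\tfrac12\|\Psi(t_1)\|^2>C_1\|\Psi_t(t_1)\|^2 .$$
Let $r_1\in[\rho'R,R_*-1]$ be the corresponding radius. Since $\mu\le Cm^{1/2}$, all cut-off errors are smaller than any power of $m$. Interior estimates give $|v_{rr}|\le Cm\Theta$ on the support of $U(r_1,\cdot)$. By (5.3) and dominated convergence,
$$\frac{\|U_r(r_1)\|}{m}\to\|\Psi(t_1)\|,\qquad \frac{\|E'(U(r_1))\|}{m}\to\|\Psi_t(t_1)\| .$$
Lemma 2.1 now gives $D(r_1)\asymp m^2$. In particular
$$D(r_1)\ge c\,\varepsilon^2,\qquad D(r_1)\to0 .$$
For $1\le r\le r_1$ introduce the non-increasing function
$$\hat D(r)=D(r_1)+(k-1)\int_r^{r_1}\|U_r(s)\|^2\,\frac{ds}{s}.$$
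By (5.3) and (5.4), for small $\varepsilon$,
$$|\hat D-D|+\|\mathcal E\|\le D(r_1)^2\quad\text{on }[1,r_1]. \tag{5.5}$$
Thus $D\ge\hat D/2$, and it suffices to bound $\hat D$ from below.

**Step 3: averaging over half a period.** Let $T=\pi/\omega$. We claim that there are $\delta_1,r_0>0$ such that, if $r_0\le r\le r_1$ and $\mathsf D:=\hat D(r)\le\delta_1$, then
$$\int_{r-T}^r\|U_r\|^2ds\ge T\,\mathsf D\,\Big(1-C\mathsf D^{\theta/4}-\frac Cr\Big). \tag{5.6}$$
Put $I=[r-T,r]$. We may assume $\int_I\|U_r\|^2\le T\mathsf D$. By (5.2), $U_r$ is bounded in every $H^j(I\times\mathbb R^n)$. Interpolation, the trace theorem, (5.3) and (5.5) give
$$\|U_r(s)\|_{H^1}+\|U_{rr}(s)\|+\|E'(U(s))\|\le C\mathsf D^{\frac12-\frac\theta{12}}\qquad(s\in I).$$
In particular $E(U(r))$ is close to $E_0$.

The functions $U(r,\cdot+\xi_0(r))$ are non-negative and lie in a fixed compact subset of $H^1$. So if $\delta_1$ is small, $U(r)$ is close to a translate of $w$. Lemma 2.1 and integration in $s$ give one point $\xi$ such that
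$$\phi(s)=U(s,\cdot+\xi)-w\quad\text{satisfies}\quad\|\phi(s)\|_{H^1}\le C\mathsf D^{\frac12-\frac\theta{12}}\ \text{ on }I .$$
Let $a=\langle\phi,Z\rangle$. Then $|a'|\le\|U_r\|$ and $\langle L\phi,\phi\rangle\ge-\omega^2a^2$. On $I$ we have $D\ge\mathsf D-\mathsf D^2$, so Lemma 2.1 yields
$$\mathsf D\le\tfrac12\|U_r\|^2+\tfrac12\omega^2a^2+C\mathsf D^{1+\theta/4}. \tag{5.7}$$
Projecting (5.3) onto $Z(\cdot-\xi)$ gives
$$a''+\omega^2a=g,\qquad \|g\|_{L^1(I)}\le C\mathsf D^{1/2}\big(r^{-1}+\mathsf D^{\theta/4}\big).$$
Hence $z=a'+i\omega a$ equals $z_0e^{i\omega s}+O(\|g\|_{L^1})$ on $I$, for a constant $z_0$. The bound on $\int_Ia'^2$ gives $|z_0|\le C\mathsf D^{1/2}$. Since $\int_Ie^{2i\omega s}ds=0$,
$$\Big|\int_I(a'^2-\omega^2a^2)\Big|=\Big|\operatorname{Re}\int_Iz^2\Big|\le C\mathsf D\big(r^{-1}+\mathsf D^{\theta/4}\big).$$
Integrating (5.7) over $I$ proves (5.6).

**Step 4: iteration.** Decrease $\delta_1$ and increase $r_0$ so that the bracket in (5.6) is at least $\frac12$. Let $r_0\le r\le\rho R$. If $\hat D(r)>\delta_1$, there is nothing to prove. Otherwise put $s_j=r_1-jT$ and $D_j=\hat D(s_j)$, and let $J$ be the last index with $s_J\ge r$. By (5.6), for $j<J$,
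$$D_{j+1}\ge D_j\Big[1+\frac{(k-1)T}{s_j}\Big(1-CD_j^{\theta/4}-\frac C{s_j}\Big)\Big]. \tag{5.8}$$
Using only the lower bound $\frac12$, we first get $D_j\le C\delta_1(s_J/s_j)^{1/2}$. Therefore
$$\sum_{j<J}\Big(\frac{D_j^{\theta/4}}{s_j}+\frac1{s_j^2}\Big)\le C .$$
Taking logarithms in (5.8) and summing, we conclude that
$$\hat D(r)\ge D_J\ge c\,D(r_1)\Big(\frac{r_1}{r}\Big)^{k-1}\ge c\,\varepsilon^{3-k}r^{1-k}.\qquad∎$$

## 6. The case $k=2$: proof of Theorem 1.4

**The lower bound.** Suppose $\mathsf d_\varepsilon(u)=o(\varepsilon^{1/2})$ along a sequence of symmetric solutions. Lemmas 2.4 and 2.1 give $D(r_0)=o(\varepsilon)$. This contradicts Proposition 5.1.

**Existence.** We work with continuous functions that are symmetric and even in $x$. Fix $\beta$ with $\max\{\frac34,2-p\}<\beta<1$. Put
$$\Theta=(\Lambda+r)^{-1/2}e^{-\beta|x|},\qquad \|\phi\|_*=\sup|\phi|/\Theta,$$
where $\Lambda$ is fixed so large that $\operatorname{Lip}(\log\Theta)<1$. For $\lambda\in[0,1]$ consider
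$$\Delta_y\phi-L\phi=-\lambda N(\phi)\ \text{ in }\Omega_\varepsilon,\qquad \partial_\nu\phi=-\lambda\,\partial_\nu w\ \text{ on }\partial\Omega_\varepsilon. \tag{6.1}$$
Note that $|\partial_\nu w|\le C\varepsilon^{1/2}\Theta$.

We claim that for some $M$, and all small $\varepsilon$ satisfying (1.2), no solution of (6.1) has $\|\phi\|_*=M\varepsilon^{1/2}$. The claim implies the theorem. Indeed, inverting $-\Delta+1$ turns (6.1) into a compact fixed point problem, which is linear at $\lambda=0$. Its Leray–Schauder degree in the ball $\|\phi\|_*<M\varepsilon^{1/2}$ is then $\pm1$. At $\lambda=1$ we obtain a solution $v=w+\phi\not\equiv0$, which is positive by the maximum principle.

If the claim fails, there are solutions with
$$\sigma:=\|\phi\|_*=M\varepsilon^{1/2},\qquad \varepsilon\to0,\quad M\to\infty,\quad M\le|\log\varepsilon| .$$
By (2.3) and elliptic estimates, $|N|\le C\sigma^2(1+r)^{-1}e^{-\beta|x|}$ and $|\nabla\phi|\le C\sigma\Theta$.

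**Step 1: the interior.** For $r\le R-1$ write $\zeta(\varepsilon^{1/5}x)\phi=a(r)Z+\chi$ with $\chi\perp Z$. By evenness, $\chi\perp\partial_iw$. As in Proposition 4.1, we have $\Delta_y\|\chi\|^2\ge\gamma^2\|\chi\|^2-C\sigma^4(1+r)^{-2}$. Comparison gives
$$\|\chi(r)\|\le\frac{C\sigma^2}{1+r}+C\|\chi(R-1)\|\,e^{-c(R-r)}. \tag{6.2}$$
The projection onto $Z$ therefore reads
$$F:=a''+\frac{a'}r+\omega^2a=\lambda\mathbf c_1a^2+O\big(\sigma^3(1+r)^{-3/2}+\sigma^2\varepsilon e^{-c(R-r)}\big).$$
By variation of constants, $a=A(r)J_0(\omega r)+B(r)Y_0(\omega r)$, where $A(0)=a(0)$, $B(0)=0$ and
$$A'=-\tfrac\pi2\,rY_0(\omega r)F,\qquad B'=\tfrac\pi2\,rJ_0(\omega r)F .$$
For $r\ge1$ we have $|A|+|B|\le C\sigma$ and $|A'|+|B'|\le C\sigma^2r^{-1/2}$.

Insert the asymptotics of the Bessel functions. Up to errors with integral $O(\sigma^2+\sigma^3\log R)$, both $A'$ and $B'$ are sums of terms
$$r^{-1/2}\,\mathcal P(A,B)\,e^{il\omega r},\qquad l\in\{\pm1,\pm3\},$$
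with $\mathcal P$ a quadratic form. One integration by parts bounds the integrals of these terms by $C(\sigma^2+\sigma^3\log R)$ as well. This quantity is $o(\sigma)$, so
$$a(r)=a(0)J_0(\omega r)+o\big(\sigma(1+r)^{-1/2}\big). \tag{6.3}$$

**Step 2: the boundary.** The functions $\sigma^{-1}R^{1/2}\phi(R+t,x)$ converge to an even solution of $\Psi_{tt}=L\Psi$ on $\{t\le0\}$. Since $M\to\infty$, we have $\Psi_t(0)=0$. Reflection and Lemma 2.2 show that $\Psi$ is a multiple of $\cos(\omega t)Z$. On the other hand, by (6.3), for $t\le-1$,
$$\langle\Psi,Z\rangle=\lim\frac{a(0)}\sigma\sqrt{\frac2{\pi\omega}}\,\cos\Big(\omega t+\omega R-\frac\pi4\Big).$$
Condition (1.2) forces $a(0)=o(\sigma)$, and so $\Psi=0$. In particular $\|\chi(R-1)\|=o(\sigma R^{-1/2})$.

Now (6.2), (6.3), the vanishing of $\Psi$ and the gradient bound give $|\phi|=o(\sigma)\Theta$ wherever $|x|$ is bounded. For large $|x|$, Lemma 2.3 gives
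$$|\phi|/\Theta\le\tfrac12\sigma+C(\sigma^2+\varepsilon^{1/2})=\big(\tfrac12+o(1)\big)\sigma .$$
This contradicts $\|\phi\|_*=\sigma$. ∎

## Appendix A. The proof of Lemma 4.2

Expand $r^{(k-1)/2}a=\sum_jX_j(r)\mathcal Y_j$ in real spherical harmonics with eigenvalues $\lambda_j\ge0$, orthonormal for the mean on the sphere. Then $\sum_jX_j^2=r^{k-1}\overline{a^2}$ and
$$X_j''+Q_jX_j=g_j,\qquad Q_j=\omega^2-\frac{\lambda_j+\frac14(k-1)(k-3)}{r^2}.$$
Put $\mathcal A_j=X_j'^2+(1+\lambda_js^{-2})X_j^2$. At each $r\in[s,2s]$, Parseval's identity gives
$$\sum_j\mathcal A_j\le C\delta^2s^{k-1},\qquad \sum_jg_j^2\le C\delta^4s^{k-1}.$$
Consequently the numbers
$$\mathcal N_j=\int_s^{2s}\big(s^{-1}\mathcal A_j+\mathcal A_j^{1/2}|g_j|\big)\,dr$$
satisfy $\sum_j\mathcal N_j\le C\delta^2s^{k-1}(1+\delta s)$. It thus suffices to prove, with $C$ independent of $j$,
$$\Big|\int_IX_j^2e^{i\omega r}dr\Big|\le Cs^{1/2}\Big(\mathcal N_j+\sum_{r\in\partial I}\mathcal A_j(r)\Big). \tag{A.1}$$

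We drop the index $j$. Set
$$S=4Q-\omega^2,\qquad \mathcal G=e^{i\omega r}\big[2X'^2-2i\omega XX'+(2Q-\omega^2)X^2\big].$$
Then $S$ is monotone, $S'=4Q'=2(3\omega^2-S)/r$, and $|\mathcal G|\le C\mathcal A$. A direct computation gives
$$\mathcal G'=e^{i\omega r}\big[(i\omega S+2Q')X^2+(4X'-2i\omega X)g\big].$$
Let $\tau=s^{-1/2}$ and $\psi=S/(S^2+\tau^2)$. We have $|\psi|\le s^{1/2}$ and
$$|1-\psi S|+|\psi'|+|\psi Q'|\le C\Big(\tau^2+\frac{\tau^2}{S^2+\tau^2}\Big).$$
Therefore
$$\big|i\omega X^2e^{i\omega r}-(\psi\mathcal G)'\big|\le C\Big(\tau^2+\frac{\tau^2}{S^2+\tau^2}\Big)\mathcal A+Cs^{1/2}\mathcal A^{1/2}|g| .$$
After integration over $I$, estimate (A.1) reduces to
$$\int_s^{2s}\frac{\tau^2}{S^2+\tau^2}\,\mathcal A\,dr\le Cs^{1/2}\mathcal N. \tag{A.2}$$

The set where $|S|\ge\omega^2/4$ contributes at most $C\mathcal N$. Suppose this set is not all of $[s,2s]$, and let
$$I_0=\{r\in[s,2s]:\ |S|\le\omega^2/2\}.$$
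On the interval $I_0$ we have $S'\asymp1/s$, so its length is at least $cs$. Also $\omega^2/8\le Q\le3\omega^2/8$ and $\lambda\le Cs^2$ there, so that $X'^2+QX^2\asymp\mathcal A$. Since
$$(X'^2+QX^2)'=Q'X^2+2X'g,$$
it follows that $\sup_{I_0}\mathcal A\le C\mathcal N$. Finally,
$$\int_{I_0}\frac{\tau^2}{S^2+\tau^2}\,dr\le Cs\tau=Cs^{1/2}.$$
This proves (A.2). ∎
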